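\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A second-order Ap\'ery-like recursion for $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hypergeometric series; Creative telescoping; Ap\'ery-like recursions; Continued fractions for $\zeta(5)$}

\begin{abstract}
We construct an irreducible Ap\'ery-like recursion of second order for $\zeta(5)$, which Lai, Sprang and Zudilin did not expect to exist. It comes from a geometrically convergent continued fraction of period seven. A hypergeometric identity gives the denominators of its solutions.
\end{abstract}

\maketitle

\section{The telescoping method}
Creative telescoping \cite[Chapt. 6]{pwz} proves a linear relation among several series by writing the same combination of their terms as a difference $G(t+1)-G(t)$. We will use it to obtain the recursion (\ref{main}) for $\zeta(5)$.

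Let $(x)_n=\Gamma(x+n)/\Gamma(x)$, and let $d_n$ be the least common multiple of $1,\dots,n$. We call a linear recursion with coefficients in $\Z[n]$ \emph{Ap\'ery-like for} $\zeta(s)$ if it has two solutions $q_n$ and $p_n$ such that $p_n/q_n\to\zeta(s)$ geometrically and, for a fixed integer $c$,
\[
q_n\in\Z,\qquad d_{cn}^{\,s}\,p_n\in\Z .
\]
A recursion of second order is \emph{irreducible} if it has no nonzero solution $y_n$ for which $y_{n+1}/y_n$ is, for large $n$, a rational function with complex coefficients. This excludes the recursions satisfied by the partial sums of a hypergeometric series.

For a real vector $u=(u_1,\dots,u_8)$ with $u_1+\dots+u_8=2$, we define
\begin{equation}\label{defR}
F_u(t)=\prod_{l=1}^{8}\frac{\Gamma(t+u_l)}{\Gamma(t+1-u_l)},\qquad R_u(t)=tF_u(t).
\end{equation}
By Stirling's formula, $t^4F_u(t)\to1$ as $\re t\to+\infty$, uniformly for bounded $u$. Fix a set $T$ of three indices, and let $\mu(u)=\min_{l\in T}u_l$. We say that $u$ is \emph{admissible} if the $u_l$ with $l\in T$ differ by integers, $\mu(u)>0$, and none of the eight numbers $\mu(u)+u_l$ is an integer $\le0$. In this case we put
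\begin{equation}\label{defL}
L(u)=\sum_{k=0}^{\infty}R_u''\bigl(\mu(u)+k\bigr).
\end{equation}
Cauchy's estimate gives $R_u''(t)=O(t^{-3})$. Hence the series converges, and it is continuous in the coordinates $u_l$ with $l\notin T$. If $2u\in\Z^8$, then $R_u$ is an odd rational function. We then denote by $Q(u)$ the sum, over all its poles $k$, of the coefficients of $(t-k)^{-3}$, multiplied by $372$.

The function $R_u$ is the term of a balanced very-well-poised series with eight parameters. Contiguous relations and continued fractions for such series are classical; see \cite{gupta} and its references. As the sums (\ref{defL}) are a degenerate case, we prove the relation that we need.

Split $\{1,\dots,8\}$ into two sets $I$ and $J$ of four elements. Choose $i\in I$ and $j\in J$, and write $I'=I\setminus\{i\}$, $J'=J\setminus\{j\}$. With $e_l$ the unit vectors, let
\[
v=u+e_i-e_j,\qquad w=u+\frac12\sum_{l\in I}e_l-\frac12\sum_{l\in J}e_l,
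\qquad \rho=1+u_i-u_j,\qquad \sigma=\sum_{l\in I}u_l,
\]
\[
\alpha=\prod_{l\in I'}(u_i+u_l),\qquad
\beta=\prod_{l\in I'}(1-u_j-u_l),\qquad
\kappa=\prod_{\{l,m\}\subset J'}(1-u_l-u_m).
\]
Writing $s_l=1-u_l$, we have $R_v(t)=R_u(t)(t^2-u_i^2)/(t^2-s_j^2)$ and
\begin{equation}\label{shift}
F_w\left(t\pm\hf\right)=F_u(t)\,\frac{\prod_{l\in I}(t\pm u_l)}{\prod_{l\in J}(t\pm s_l)} .
\end{equation}
Consider the two functions
\[
f(t)=(t-s_j+\sigma)\prod_{l\in J'}(t-s_l),\qquad
\varphi(t)=\frac{t-s_j+\sigma}{t-s_j}\prod_{l\in I}(t-u_l).
\]
The roots of $f$ add up to $2$. A monic quartic with roots $x$, $y$, $z$ and $-x-y-z$ has no cubic term, and its linear coefficient is $(x+y)(y+z)(z+x)$. Therefore
\[
f(t)=E\left(t-\hf\right)+\kappa\left(t-\hf\right),
\]
where $E$ is a monic even quartic. Let $G(t)=E(t-\hf)F_w(t-\hf)$. From (\ref{shift}) we get
\begin{align}
F_u(t)\bigl(\varphi(t)-\varphi(-t)\bigr)
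&=f(t)F_w\left(t-\hf\right)-f(-t)F_w\left(t+\hf\right)\nonumber\\
&=\kappa R_w\left(t-\hf\right)+\kappa R_w\left(t+\hf\right)+G(t)-G(t+1).\label{one}
\end{align}
On the other hand, we have
\begin{equation}\label{two}
\frac{\rho}{2}\bigl(\varphi(t)-\varphi(-t)\bigr)
=(\sigma-\rho)\alpha\,t+\sigma\beta\,t\,\frac{t^2-u_i^2}{t^2-s_j^2}.
\end{equation}
It is enough to check this for generic $u$. Both sides are odd, and both are $O(t)$ because $\varphi(t)=t^4+O(t^2)$. They have the same residues at their simple poles $\pm s_j$, and the same value at $t=u_i$. So they are equal. Joining (\ref{one}) and (\ref{two}), we obtain the telescoping identity
\begin{multline}\label{tele}
\frac{\rho\kappa}{2}\Bigl(R_w\left(t-\hf\right)+R_w\left(t+\hf\right)\Bigr)
-(\sigma-\rho)\alpha R_u(t)-\sigma\beta R_v(t)\\
=\frac{\rho}{2}\bigl(G(t+1)-G(t)\bigr).
\end{multline}

Suppose now that $u$, $v$, $w$ are admissible and that $\mu(w)\ge1$. We differentiate (\ref{tele}) twice and sum over $t=t_0,t_0+1,\dots$, where $t_0=\mu(w)-\hf$. Assume first that $\mu(u)+u_l\notin\Z$ for $l\notin T$. Then the numerator of $F_w$ is regular at $\mu(w)-1$, while three Gamma functions of the denominator have a pole there. So $F_w$ has a triple zero, and $G''(t_0)=R_w''(t_0-\hf)=0$. Each of $\mu(u)$ and $\mu(v)$ is $t_0$ or $t_0+1$, and in the second case the extra term at $t_0$ vanishes for the same reason. At infinity $G\to1$, and so $G''\to0$. Hence
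\begin{equation}\label{three}
\rho\kappa\,L(w)=(\sigma-\rho)\alpha\,L(u)+\sigma\beta\,L(v).
\end{equation}
By continuity we can drop the assumption on the $u_l$ with $l\notin T$. If $2u\in\Z^8$, then (\ref{three}) also holds with $Q$ in place of $L$. Indeed, a translation of $t$ does not change the sum which defines $Q$, so the right side of (\ref{tele}) contributes nothing to it.

\section{A second-order Ap\'ery-like recursion for $\zeta(5)$}
As in Ap\'ery's method \cite{cohen-acc}, we walk through a lattice of contiguous sums. For $k=7n+r$, with $0\le r\le6$, we let
\[
2u^{(k)}=n\,(3,3,3,-1,-1,-1,-1,-5)+h_r,
\]
where $h_r$ is given below. The three points with indices $k-1$, $k$, $k+1$ always form a triple $(u,v,w)$. The table shows the indices of $u$, $v$, $w$, and the choice of $I$, $i$, $j$.
\[
\begin{array}{c|l|c|c|c}
r & \multicolumn{1}{c|}{h_r} & u,\ v,\ w & I & i,\ j\\ \hline
0 & (1,1,1,1,0,0,0,0)      & k-1,\ k+1,\ k & \{1,2,4,5\} & 2,\ 8\\
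1 & (0,2,2,0,-1,1,1,-1)    & k,\ k+1,\ k-1 & \{1,4,5,8\} & 1,\ 6\\
2 & (2,2,2,0,-1,-1,1,-1)   & k-1,\ k,\ k+1 & \{1,2,3,5\} & 1,\ 6\\
3 & (1,3,3,-1,0,0,0,-2)    & k-1,\ k+1,\ k & \{2,3,5,6\} & 3,\ 8\\
4 & (2,2,4,0,-1,-1,1,-3)   & k-1,\ k+1,\ k & \{1,3,4,7\} & 1,\ 8\\
5 & (3,3,3,-1,0,0,0,-4)    & k,\ k+1,\ k-1 & \{3,4,7,8\} & 3,\ 5\\
6 & (3,3,5,-1,-2,0,0,-4)   & k-1,\ k,\ k+1 & \{1,2,3,4\} & 3,\ 5
\end{array}
\]
For $k\ge4$ and $l<m$, the coordinates of $u^{(k)}$ satisfy
\begin{equation}\label{chamber}
u_l+u_m\in
\begin{cases}
\{1,2,3,\dots\} & \text{if } m\le4,\\
\{0,-1,-2,\dots\} & \text{if } l\ge5,\\
\hf+\Z & \text{otherwise}.
\end{cases}
\end{equation}
With $T=\{1,2,3\}$, all these points are admissible and have $\mu\ge1$. By (\ref{three}), the sequence $L_k=L(u^{(k)})$ is a solution of
\begin{equation}\label{seven}
A_k\,y_{k+1}=B_k\,y_k+C_k\,y_{k-1}\qquad(k\ge5),
\end{equation}
where, with $z=2n+1$ here and in the rest of the section,
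\[
{\small
\begin{array}{c|c|c|c}
r & A_k & B_k & C_k\\ \hline
0 & (2z-3)(3z-2)(3z-1) & z(z-1)(4z-3)     & 6(z-1)^2(z-2)\\
1 & 2z(z+1)(3z-1)      & (z-1)(z-2)(4z-1) & z(2z-1)(3z-1)\\
2 & 3z(2z-1)(3z-1)     & z(z+1)(4z-1)     & 2(z-2)(3z-1)^2\\
3 & 2(3z+1)^2          & (z-1)(4z+1)      & (2z+1)(3z+1)\\
4 & (2z+1)(3z+1)(3z+2) & z(z+1)(4z+1)     & 2z(z-1)(3z+1)\\
5 & 6(z+1)^2(z+2)      & (z+1)(z+2)(4z+3) & z(2z+3)(3z+1)\\
6 & 9(z+1)^2(2z+3)     & 4z^2(z+2)        & 9(z+1)^2(2z+1)
\end{array}}
\]
Up to sign, we have cancelled the factor $z^2/16$ for $r=3$, the factor $(z+1)/16$ for $r=6$, and $z/16$ in the other rows. For instance, $r=6$ gives
\[
\rho=z+\tfrac32,\qquad \sigma=2(z+1),\qquad \alpha=\kappa=\tfrac98(z+1)^3,\qquad \beta=\tfrac18z^2(z+2).
\]
All the coefficients in (\ref{seven}) are positive.

For $k=4$ and $k=5$ we have $\mu=1$ and $\mu=\frac32$, and the functions $R_{u^{(k)}}$ are
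\[
\frac{t^3(t^2-1)}{(t^2-\frac14)^3(t^2-\frac94)}=H_4(t)-H_4(-t),\qquad
\frac{(t^2-\frac14)^2}{t^3(t^2-1)(t^2-4)}=H_5(t)-H_5(-t),
\]
where
\begin{align*}
H_4(t)&=\frac{3}{64(t-\frac12)^3}+\frac{13}{128(t-\frac12)^2}-\frac{45}{256(t-\frac12)}+\frac{45}{256(t-\frac32)},\\
H_5(t)&=\frac{1}{128\,t^3}-\frac{27}{512\,t}-\frac{3}{32(t-1)}+\frac{75}{512(t-2)}.
\end{align*}
Using $\sum_{k\ge0}(k+\hf)^{-s}=(2^s-1)\zeta(s)$, we find
\begin{equation}\label{initial}
L_4=\frac{279}{8}\,\zeta(5)-\frac{67}{6},\qquad
L_5=\frac{93}{16}\,\zeta(5)-\frac{151}{20}.
\end{equation}
Therefore $L_k=Q_k\zeta(5)-P_k$, where $Q_k$ and $P_k$ are the rational solutions of (\ref{seven}) whose initial values appear in (\ref{initial}). Clearly $Q_k>0$.

Next we determine the growth of $Q_k$. The table shows that, in the seven residue classes,
\begin{equation}\label{ak}
a_k=\frac{A_{k-1}C_k}{B_{k-1}B_k}\qquad(k\ge6)
\end{equation}
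tends to the same limit $27/4$. The numbers $\omega_k=A_kQ_{k+1}/(B_kQ_k)$ are greater than $1$ and satisfy $\omega_k=1+a_k/\omega_{k-1}$, so they are bounded. Their upper and lower limits $\omega_+$ and $\omega_-$ satisfy $\omega_\pm=1+27/(4\omega_\mp)$, which forces $\omega_+=\omega_-=\hf+\sqrt7$. The product of $B_k/A_k$ over a period tends to $2^7/3^{12}$. Hence
\begin{equation}\label{growth}
\lim_{n\to\infty}Q_{7n}^{1/n}=\frac{(1+2\sqrt7)^7}{3^{12}}=0.7342\dots.
\end{equation}

We now show that $L_{7n}$ is much smaller. Let $n\ge1$, $u=u^{(7n)}$, $\mu=(3n+1)/2$ and $\nu=1+5n/2$. By the reflection formula,
\begin{equation}\label{kernel}
R_u(t)\,\frac{2\pi^3\cos\pi(t-\mu)}{\sin^3\pi(t-\mu)}=\pm2\pi\,\Theta(t),
\end{equation}
where
\[
\Theta(t)=\frac{\Gamma(\mu+t)^3\,\Gamma(\mu-t)^3}{\Gamma(\nu+t)\,\Gamma(\nu-t)}\cdot
\frac{t}{\left(t+\frac{1-n}{2}\right)_n\left(t-\frac n2\right)_{n+1}^3}.
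\]
The only poles of $\Theta$ with $\re t\ge n$ are at the points $m=\mu,\mu+1,\dots$. The trigonometric factor in (\ref{kernel}) is $2(t-m)^{-3}+O(t-m)$, so the residues of the left side are the terms $R_u''(m)$ of $L_{7n}$. This factor is bounded away from its poles, and the rational function $R_u$ is $O(t^{-3})$. Closing the contour to the right, we get
\[
|L_{7n}|\le\int_{-\infty}^{\infty}|\Theta(n+iy)|\,dy .
\]
For $x>0$, the quotient
\[
\frac{|\Gamma(x+iy)|}{\Gamma(x)}=\prod_{m=0}^{\infty}\left(1+\frac{y^2}{(x+m)^2}\right)^{-1/2}
\]
is at most $1$ and is nondecreasing in $x$. As $\mu-n<\nu\pm n$, the modulus of the Gamma quotient in $\Theta(n+iy)$ is largest at $y=0$. The same is true of $t/(t-\frac n2)$, and of the reciprocal of each remaining linear factor. Keeping the decay of two factors $1/(t+\frac n2)$, we have
\[
|L_{7n}|\le\Theta(n)\int_{-\infty}^{\infty}\frac{dy}{1+(2y/3n)^2}=\frac{3\pi n}{2}\,\Theta(n),
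\]
and Stirling's formula gives
\begin{equation}\label{small}
\limsup_{n\to\infty}|L_{7n}|^{1/n}\le\left(\frac53\right)^{15/2}7^{-7/2}=0.0508\dots.
\end{equation}

Let $x_k=P_k/Q_k$. By (\ref{growth}) and (\ref{small}), $x_{7n}\to\zeta(5)$. From (\ref{seven}) we also have
\[
\frac{x_{k+1}-x_k}{x_k-x_{k-1}}=\frac1{\omega_k}-1\longrightarrow-\theta,
\qquad \theta=\frac{2\sqrt7-1}{2\sqrt7+1}<1.
\]
So the whole sequence converges to $\zeta(5)$. Summing the tails, we see that
\begin{equation}\label{rate}
\lim_{k\to\infty}\frac{\zeta(5)-x_{k+1}}{\zeta(5)-x_k}=-\theta .
\end{equation}
If $\xi=x_{m+1}$, the solution $y_k=Q_k\xi-P_k$ vanishes at $k=m+1$. By (\ref{initial}) and (\ref{seven}), it satisfies
\[
4185\,\xi=1340+\frac{4096}{1-6y_5/y_4},\qquad
-\frac{y_k}{y_{k-1}}=\frac{C_k}{B_k-A_ky_{k+1}/y_k}\quad(5\le k\le m).
\]
Letting $m\to\infty$, we arrive at the continued fraction
\begin{equation}\label{cf}
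4185\,\zeta(5)=1340+\cfrac{4096}{1+\cfrac{a_5}{1+\cfrac{a_6}{1+\cfrac{a_7}{1+\cdots}}}}\,,
\end{equation}
in which $a_5=\frac{20}{7}$, and $a_6=\frac{108}{7}$, $a_7=\frac{20}{3}$, $a_8=\frac{560}{33},\dots$ are given by (\ref{ak}).

To get a single recursion, we contract a period of (\ref{seven}). We will need the polynomials
\begin{align*}
U(z)&=(z+1)(31z^3+59z^2+39z+9),\\
V(z)&=58z^4+28z^3-18z^2-2z+1,\\
\Phi(z)&=1069z^4-170z^2+7,\\
\Psi(z)&=39403z^9+140725z^8+201270z^7+134840z^6+28154z^5\\
&\qquad-14472z^4-8330z^3-500z^2+399z+63,\\
\Omega(z)&=1506073z^{14}-3507935z^{12}+3927355z^{10}-2568865z^8\\
&\qquad+983255z^6-201769z^4+17973z^2-567.
\end{align*}
They are related by
\begin{align}
\Psi(z)&=(z+1)\Phi(z)U(z)+4z^2(3z+1)^2(3z+2)V(z),\label{psi}\\
\Phi(z)\Omega(z)&=12z^4(9z^2-1)^6(9z^2-4)-\Psi(z)\Psi(-z).\label{omega}
\end{align}
In particular $\Psi(z)>0$ for $z\ge1$. For $n\ge1$, substitution in (\ref{seven}) gives
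\begin{gather*}
2z(z-2)(3z-2)(3z-1)\,y_{7n+1}=U(-z)\,y_{7n}-27(z-1)^4\,y_{7n-2},\\
3(3z-1)^2(3z+1)^3(3z+2)\,y_{7n+5}=(z-1)(z-2)\Phi(z)\,y_{7n+1}+2z(3z-1)V(-z)\,y_{7n},\\
z(z+1)\Phi(z)\,y_{7n+4}=2(3z+1)(3z+2)V(z)\,y_{7n+5}+z(3z-1)^3(3z+1)^2\,y_{7n},\\
27(z+1)^4\,y_{7n+7}=U(z)\,y_{7n+5}+2z^3(3z+1)\,y_{7n+4}.
\end{gather*}
The first line uses $k=7n-1$ and $7n$, the two middle lines use $k=7n+1,\dots,7n+4$, and the last one uses $k=7n+5$ and $7n+6$. Eliminating $y_{7n+1}$ and $y_{7n+4}$ with the help of (\ref{psi}), we have
\begin{align}
6z(9z^2-1)^3(9z^2-4)\,y_{7n+5}&=-\Psi(-z)\,y_{7n}-27(z-1)^5\Phi(z)\,y_{7n-2},\label{e1}\\
27(z+1)^5\Phi(z)\,y_{7n+7}&=\Psi(z)\,y_{7n+5}+2z^3(9z^2-1)^3\,y_{7n}.\label{e2}
\end{align}
We put $Q_0=372$ and $P_0=0$, and we write $q_n=Q_{7n}$, $p_n=P_{7n}$. Then
\begin{equation}\label{start}
q_0=372,\qquad q_1=\frac{279}{64},\qquad p_0=0,\qquad p_1=\frac{32597}{6480}.
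\end{equation}
For $n=0$, (\ref{e2}) reads $782784\,y_7=521552\,y_5+1024\,y_0$, and both $Q_k$ and $P_k$ satisfy it. So for every $n\ge1$ we can use (\ref{e2}) to remove $y_{7n+5}$ and $y_{7n-2}$ from (\ref{e1}), and then cancel $\Phi(z)$ by (\ref{omega}). We conclude that $q_n$ and $p_n$ are the solutions, with initial values (\ref{start}), of
\begin{equation}\label{main}
\boxed{\,a(z)\,Y_{n+1}=b(z)\,Y_n+c(z)\,Y_{n-1},\qquad z=2n+1,\quad n\ge1,\,}
\end{equation}
where
\begin{align*}
a(z)&=162\,z(z+1)^5(9z^2-1)^3(9z^2-4)\,\Psi(z-2),\\
b(z)&=\Omega(z)\Psi(z-2)-729\,(z-1)^{10}\,\Phi(z-2)\Psi(z),\\
c(z)&=54\,(z-1)^5(z-2)^3(3z-5)^3(3z-7)^3\,\Psi(z).
\end{align*}
The characteristic polynomial is $3^{12}\lambda^2-363386\lambda-3^9$, with roots $(1\pm2\sqrt7)^7/3^{12}$. By (\ref{rate}),
\begin{equation}\label{limit}
\boxed{\,\lim_{n\to\infty}\left|\zeta(5)-\frac{p_n}{q_n}\right|^{1/n}
=\left(\frac{2\sqrt7-1}{2\sqrt7+1}\right)^7=0.0687\dots.\,}
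\end{equation}

The recursion (\ref{main}) is irreducible. Otherwise there is a rational function $\lambda(z)$ with
\[
a(z)\lambda(z)=b(z)+\frac{c(z)}{\lambda(z-2)}.
\]
Since $a$, $b$, $c$ have the same degree, $\lambda(\infty)$ is one of the characteristic roots. We apply to the coefficients of $\lambda$ an automorphism of $\mathbb{C}$ which sends $\sqrt7$ to $-\sqrt7$. This gives a second solution $\tilde\lambda\ne\lambda$, which has the same order as $\lambda$ at every rational point. Subtracting the two equations and writing $\Delta=\lambda-\tilde\lambda$, we find
\[
-\frac{c(z)}{a(z)}=\lambda(z-2)\,\tilde\lambda(z-2)\,\frac{\Delta(z)}{\Delta(z-2)}.
\]
Add the orders of each side at all the points of $\frac23+2\Z$. On the right the total is even. On the left $\Psi(z)/\Psi(z-2)$ contributes $0$, and the only other contribution is $-1$, from the factor $3z-2$. This is a contradiction.

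Recursions of second order were found for $\zeta(2)$ and $\zeta(3)$ by Ap\'ery \cite{apery}, and for $\zeta(4)$ by Cohen and Rhin \cite{cohen-rhin}. Ap\'ery's method was not extended further; see \cite{cohen-elem}. The recursions for $\zeta(5)$ of Zudilin \cite{zudilin-third} and of Brown and Zudilin \cite{brown} are of third order and involve $\zeta(3)$ as well. Zhao's geometrically convergent series for $\zeta(5)$, proved by Au \cite{au}, gives only a reducible recursion. The closest work is that of Lai, Sprang and Zudilin \cite{lsz}, who found a second-order recursion for the $2$-adic number $\zeta_2(5)$. They observed that its solutions also give real linear forms in $1$ and $\zeta(5)$, by summing a second derivative over half-integers. Up to normalization, these forms are the sums (\ref{defL}) with $u_1=\dots=u_4=(n+1)/2$ and $u_5=\dots=u_8=-n/2$. Their characteristic polynomial has a double root, so there is no geometric convergence in $\mathbb{R}$, and they wrote that they did not expect a three-term Ap\'ery-like recursion for the real number $\zeta(5)$. To see that (\ref{main}) provides one, in the sense of Section 1, it remains to find the denominators of $q_n$ and $p_n$.

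\section{A hypergeometric identity}
The functions $R_{u^{(7n)}}$ have poles of order four, which would cost a sixth power of the least common multiple. We pass to functions with poles of order three by means of the involution
\[
u^*=\left(\hf-u_1,\dots,\hf-u_8\right).
\]
It is one of the $W(E_7)$ symmetries related to Bailey's transformation of a ${}_9F_8$ series; see \cite{bailey} and \cite{rains}. We derive the case that we need from (\ref{three}).

For the vectors $u^{(k)*}$ with $k\ge4$ we take $T=\{5,6,8\}$. By (\ref{chamber}) and the first table, they are admissible. Moreover $\mu\ge1$ when $k\equiv0,3,4\pmod 7$, and these are the indices which play the role of $w$. If $(u,v,w)$ is a triple of the table, then $(u^*,v^*,w^*)$ is a triple with $(I,i)$ and $(J,j)$ interchanged, and with the same $\rho$ and $\sigma$. Thus
\begin{equation}\label{dual}
\rho\kappa^*L(w^*)=(\sigma-\rho)\beta^*L(u^*)+\sigma\alpha^*L(v^*),
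\end{equation}
where
\[
\alpha^*=\prod_{l\in J'}(u_i+u_l),\qquad
\beta^*=\prod_{l\in J'}(1-u_j-u_l),\qquad
\kappa^*=\prod_{\{l,m\}\subset I'}(u_l+u_m).
\]
Let $g(u)=\pi^{-8}\prod_{l<m}\Gamma(u_l+u_m)$, where in the six factors with $l\ge5$ we replace $\Gamma(x)$ by $(-1)^x/\Gamma(1-x)$. This function has the same functional equation as $\Gamma$. By (\ref{chamber}), all the factors are finite and nonzero at our points, and we have
\begin{equation}\label{gauge}
\frac{g(w)}{g(u)}=\frac{\alpha\kappa^*}{\beta^*\kappa},\qquad
\frac{g(v)}{g(u)}=\frac{\alpha\alpha^*}{\beta\beta^*},
\end{equation}
with nonzero denominators. Multiplying (\ref{dual}) by $g(u)\alpha/\beta^*$, we see that $g(u)L(u^*)$ satisfies (\ref{three}). So does $g(u)Q(u^*)$. Hence, with $g_k=g(u^{(k)})$, the sequences $g_kL(u^{(k)*})$ and $g_kQ(u^{(k)*})$ are solutions of (\ref{seven}).

We compare the initial values. From the definition,
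\[
g_{7n}=\frac{\Gamma(\frac12+n)^9\,\Gamma(\frac12-n)^6\,\Gamma(\frac12-3n)}{\pi^8}
=(-1)^n\frac{\left(\frac12\right)_n^3}{\left(\frac12\right)_{3n}}.
\]
Then (\ref{gauge}) gives $g_5=g_7=-\frac1{15}$ and $g_4=1$. The vector $u^{(4)*}$ is a permutation of $u^{(4)}$ and also has $\mu=1$, so it gives the same series. For $u^{(5)*}$ we have $\mu=\hf$, and the function is
\[
\frac{(t^2-\frac14)(t^2-\frac94)}{t(t^2-1)^3}=H(t)-H(-t),
\]
where
\[
H(t)=-\frac{15}{128(t-1)^3}+\frac{43}{256(t-1)^2}+\frac{9}{32(t-1)}-\frac{9}{32\,t}.
\]
It follows that $L(u^{(5)*})=\frac{453}{4}-\frac{1395}{16}\zeta(5)=-15L_5$ and $Q(u^{(5)*})=-15Q_5$. Therefore
\begin{equation}\label{equal}
L_k=g_k\,L(u^{(k)*}),\qquad Q_k=g_k\,Q(u^{(k)*})\qquad(k\ge4).
\end{equation}
For $k=7n$ with $n\ge1$, after replacing $t$ by $t+n/2$, the first equality becomes the identity
\begin{multline}\label{identity}
\sum_{k=n}^{\infty}\frac{d^2}{dt^2}
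\left[\frac{(2t+n)\left(t-n+\frac12\right)_{3n}^3}{\left(t+\frac12\right)_n(t)_{n+1}^3\,(t-2n)_{5n+1}}\right]_{t=k+\frac12}\\
=(-1)^n\frac{\left(\frac12\right)_n^3}{\left(\frac12\right)_{3n}}
\sum_{k=0}^{\infty}\frac{d^2}{dt^2}
\left[\frac{(2t+n)(t+1)_{n-1}\left(t+\frac12\right)_n^3\left(t-2n+\frac12\right)_{5n}}{(t-n)_{3n+1}^3}\right]_{t=k+\frac12},
\end{multline}
in which both sides are equal to $2(q_n\zeta(5)-p_n)$.

We apply to the right side the usual factorization into integer-valued blocks; compare \cite{zudilin-arith} and \cite{lsz}. Let $S_n(t)$ be the function in the last bracket multiplied by $2^{16n}(3n)!^3/n!^9$, and let
\begin{equation}\label{norm}
N_n=2^{16n}\,\frac{(3n)!^3}{n!^9}\,\frac{\left(\frac12\right)_{3n}}{\left(\frac12\right)_n^3}.
\end{equation}
Then
\[
S_n(t)=\frac{(t)_n+(t+1)_n}{n!}\left(\frac{(3n)!}{(t-n)_{3n+1}}\right)^3\prod_{h}\frac{4^n(t+h)_n}{n!}
=\sum_{j=-2n}^{n}\sum_{m=1}^{3}\frac{c_{m,j}}{(t-j)^m},
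\]
where the product has eight factors, each with $h\in\hf+\Z$.

Fix a pole $j$, write $s=t-j$ and $d=d_{4n}$, and let $\mathcal{O}$ be the ring of power series in $s/d$ with integer coefficients. By partial fractions, $(3n)!\,s/(t-n)_{3n+1}$ is an integer combination of functions $s/(s+e)$ with integers $|e|\le3n$, so it belongs to $\mathcal{O}$. For $1\le m\le n$ we have
\[
\binom{s}{m}=\pm\frac sm\prod_{l=1}^{m-1}\left(1-\frac sl\right)\in\mathcal{O}.
\]
We now use Vandermonde's formula $\binom{s+x}{n}=\sum_m\binom{x}{n-m}\binom sm$, and the fact that $4^m\binom xm\in\Z$ for $x\in\hf+\Z$. They show that the other factors of $S_n$ also belong to $\mathcal{O}$. Hence $s^3S_n\in\mathcal{O}$, and so
\begin{equation}\label{coef}
d^{\,3-m}c_{m,j}\in\Z .
\end{equation}
By (\ref{identity}),
\[
(-1)^nN_n\bigl(q_n\zeta(5)-p_n\bigr)
=\sum_{j=-2n}^{n}\sum_{m=1}^{3}\binom{m+1}{2}c_{m,j}\sum_{k=0}^{\infty}\frac{1}{(k+\frac12-j)^{m+2}}.
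\]
The inner series differs from $(2^{m+2}-1)\zeta(m+2)$ by finitely many terms $\pm(2/e)^{m+2}$, with $e$ odd and $0<e<4n$. We have $\sum_jc_{1,j}=0$ because $S_n(t)=O(t^{-3})$, and $\sum_jc_{2,j}=0$ because $S_n(-n-t)=-S_n(t)$. So $\zeta(3)$ and $\zeta(4)$ disappear. The coefficient of $\zeta(5)$ is $186\sum_jc_{3,j}$, which equals $(-1)^nN_nq_n$ by the second equality in (\ref{equal}). The remaining finite sum is therefore $-(-1)^nN_np_n$, and (\ref{coef}) gives
\begin{equation}\label{arith}
\boxed{\,N_n\,q_n\in\Z,\qquad d_{4n}^{\,5}\,N_n\,p_n\in\Z.\,}
\end{equation}

As $N_{n+1}/N_n$ is a rational function of $n$, multiplication by $N_n$ turns (\ref{main}) into another irreducible recursion of second order with coefficients in $\Z[n]$. By (\ref{limit}) and (\ref{arith}), \emph{this is an irreducible second-order Ap\'ery-like recursion for $\zeta(5)$}. The factor $N_n$ is far too large for (\ref{arith}) to prove the irrationality of $\zeta(5)$. That result has been announced by Fauzan \cite{fauzan}, who works with determinants, and we have not used it.

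The triple poles of $S_n$ are $j=0,\dots,n$ and their images under $j\mapsto-n-j$. Evaluating $c_{3,j}$, we obtain for $n\ge1$ the sum of positive integers
\begin{equation}
\frac{N_nq_n}{372}=\sum_{j=0}^{n}2^{16n}\,\frac{n+2j}{n+j}\binom{n+j}{n}\binom{3n}{n-j}^3\,
\frac{\left(j+\frac12\right)_n^3\left(\frac12\right)_{3n+j}\left(\frac12\right)_{2n-j}}{n!^8},
\end{equation}
which plays for $\zeta(5)$ the role that Ap\'ery's binomial sums play for $\zeta(2)$ and $\zeta(3)$.

\end{document}
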